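\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Boundaries that follow supports, smooth norms and quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build smooth and polyhedral norms from a boundary whose pieces are indexed by finite subsets of the supports of vectors. As a result, the theorem of Fonf and H\'ajek, which links polyhedrality, local dependence on finitely many coordinates and $C^\infty$ smoothness in separable spaces, extends to all spaces with a strong Markushevich basis, and so to all weakly compactly generated spaces. We also show that a Banach space is Asplund if and only if it is a quotient of a space with a Fr\'echet smooth norm.
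\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces are real. A norm is \emph{$C^k$ smooth} if it is $k$ times continuously Fr\'echet differentiable away from the origin, and \emph{Fr\'echet smooth} if this holds for $k=1$. It is \emph{polyhedral} if the unit ball of each finite-dimensional subspace is a polytope. It is \emph{LFC} if, near each non-zero point, it is a function of finitely many continuous linear functionals. We say $\|\cdot\|$ \emph{can be approximated} by norms of some kind if, for each $\varepsilon>0$, there is a norm $N$ of that kind with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$.

\begin{definition}
A \emph{boundary} of $X$ is a set $B\subseteq B_{X^*}$ such that every $x\in S_X$ satisfies $f(x)=1$ for some $f\in B$.
\end{definition}

In separable spaces these notions are tied together by the following theorem.

\begin{thm}[\cite{fonf90,hajek}]\label{fh}
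If a separable Banach space has an equivalent norm with one of the following properties, then it has one with each of the others: polyhedral; LFC; polyhedral and LFC; $C^\infty$ smooth and LFC; having a norm $\sigma$-compact boundary.
\end{thm}

A set $E\subseteq X^*$ is \emph{$w^*$-LRC} if each of its points has a $w^*$-open neighbourhood that meets $E$ in a relatively norm compact set. Bible, and Fonf, Pallares, Smith and Troyanski, used such sets to obtain a sufficient condition in any density.

\begin{thm}[{\cite[Theorem 2.1]{bible}, \cite[Theorem 7]{pieces}}]\label{bib}
Suppose that $X$ has a boundary contained in a set that is $\sigma$-$w^*$-LRC and $\sigma$-$w^*$-compact. Then the norm of $X$ can be approximated by $C^\infty$ smooth norms and by polyhedral norms.
\end{thm}

Smith \cite[Section 1]{smith} put forward the problem of finding a non-separable analogue of Theorem \ref{fh}. The earlier results in this direction start from a boundary of a special form \cite{bible,pieces,smith}, from a Talagrand operator or a variant of one \cite{fpst08,haydon96}, or from a particular space \cite{bs,st}. They do not apply to an arbitrary polyhedral or LFC norm, even on a weakly compactly generated (WCG) space.

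Recall that a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ is a \emph{strong M-basis} of $X$ if each $x\in X$ lies in the closed span of $\{e_\gamma:e_\gamma^*(x)\neq0\}$. All WCG spaces have one, as do all Plichko spaces, and $C(K)$ for every Valdivia compact $K$ \cite[Chapter 5]{hmvz}. We solve the problem for this class.

\begin{thm}\label{A}
Let $X$ be a subspace of a Banach space with a strong M-basis. The following are equivalent.
\begin{enumerate}
\item $X$ has an equivalent polyhedral norm.
\item $X$ has an equivalent LFC norm.
\item $X$ has an equivalent norm that is polyhedral and LFC.
\item $X$ has an equivalent norm that is $C^\infty$ smooth and LFC.
\end{enumerate}
If $X$ is WCG, they are also equivalent to
\begin{enumerate}
\item[(5)] $X$ has an equivalent norm satisfying the hypothesis of Theorem \ref{bib}.
\end{enumerate}
\end{thm}

The method also describes Asplund spaces in terms of smooth norms. A space with a Fr\'echet smooth norm is Asplund, and so are its quotients \cite{dgz}. Haydon showed that an Asplund space need not have such a norm \cite{haydon90}, and that having one does not pass to quotients \cite{haydon99}. This leaves the question of which spaces arise as quotients of Fr\'echet smooth spaces.

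\begin{thm}\label{B}
A Banach space $Z$ is Asplund if and only if it is isomorphic to a quotient of a Banach space $Y$ with a Fr\'echet smooth norm. If $Z$ is a subspace of $C(K)$, with $K$ compact and scattered, then $Y$ can be chosen to have an equivalent $C^\infty$ smooth LFC norm and an equivalent polyhedral norm.
\end{thm}

We follow the scheme of \cite{bible}, which builds on \cite{hh,pieces}. A boundary is cut into pieces. Each piece is replaced by a net and given a reward that exceeds the error. The rewards are arranged so that only finitely many terms of a generalised Orlicz sum survive near any point. In \cite{bible} the reward is a scalar weight, and the $w^*$-cluster points of the net have to lie in the boundary. Here the reward is an affine function, modelled on Day's norm on $c_0(\Gamma)$, and part of it is lost at cluster points. For this reason we need no condition on $w^*$-closures.

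Given a bounded linear operator $T:X\to c_0(\Gamma)$, write
$$\supp x=\{\gamma\in\Gamma:(Tx)(\gamma)\ne0\}.$$
The letter $F$ always stands for a finite, possibly empty, subset of $\Gamma$. The next notion is borrowed from the transfer method for locally uniformly rotund renormings \cite{motv,troyanski}.

\begin{definition}
The operator $T$ \emph{controls} $X$ if there are countable sets $D_F\subseteq X$ such that each $x\in X$ lies in the norm closure of $\bigcup_{F\subseteq\supp x}D_F$.
\end{definition}

Replacing $D_F$ by the rational span of $\bigcup_{F'\subseteq F}D_{F'}$, we may assume that this closure is a subspace. It is separable because $\supp x$ is countable.

\begin{example}\label{ex}
\begin{enumerate}
\item A strong M-basis gives the controlling operator $(Tx)(\gamma)=e_\gamma^*(x)/\|e_\gamma^*\|$. Take $D_F$ to be the rational span of $\{e_\gamma:\gamma\in F\}$.
\item If $T$ controls $X$, its restriction controls each closed subspace $X_0$. Replace every $z\in D_F$ by a point $z'\in X_0$ with $\|z-z'\|\le2\operatorname{dist}(z,X_0)$.
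\end{enumerate}
\end{example}

We need two lemmas. The first is an additive form of \cite[Lemmas 5.2 and 5.3]{hh}, as used in \cite{bible}. Fix a convex $C^\infty$ function $\theta:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,-1]$ and has $\theta(0)=1$. Let $(\tau_c)_{c\in C}$ be a non-empty bounded family of positive numbers. For a family $t=(t_c)_{c\in C}$ of reals that is bounded above, put
$$s(t)=\inf\Big\{\lambda\in\mathbb R:\sum_{c\in C}\theta\Big(\frac{t_c-\lambda}{\tau_c}\Big)\le1\Big\}.$$
Throughout, $U=\{x\in X:\|x\|<2\}$.

\begin{lem}\label{soft}
The function $s$ is convex and non-decreasing, and
\begin{equation}\label{sb}
\sup_c t_c\le s(t)\le\sup_c(t_c+\tau_c),\qquad s(t)-s(t')\le\sup_c(t_c-t_c').
\end{equation}
If $C$ is finite, then $s$ is $C^\infty$ smooth and its partial derivatives are non-negative with sum $1$.

Now let $v_c:U\to\mathbb R$, $c\in C$, have a common Lipschitz constant and a finite supremum $M$. Suppose that $x\in U$ satisfies
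\begin{equation}\label{star}\tag{$*$}
v_c(x)+\tau_c\le M(x)-r\quad\text{for some }r>0\text{ and all }c\text{ outside a finite set }C_0.
\end{equation}
Then, for $y$ near $x$, neither $M(y)$ nor $s((v_c(y))_c)$ changes when $C$ is replaced by $C_0$.
\end{lem}

\begin{proof}
The set of pairs $(t,\lambda)$ for which the sum is at most $1$ is convex, so $s$ is convex. The bounds on $s(t)$ hold because $\theta>1$ on $(0,\infty)$ and $\theta=0$ on $(-\infty,-1]$. The second inequality in \eqref{sb} holds because $s$ is non-decreasing and commutes with the addition of constants.

If $C$ is finite, the sum has negative derivative in $\lambda$ wherever it is positive. Thus $s(t)$ is the only $\lambda$ at which the sum equals $1$, and the implicit function theorem shows that $s$ is $C^\infty$ smooth. The claim about partial derivatives follows from the two properties of $s$ just used.

Under \eqref{star}, we have $v_c(y)+\tau_c\le M(y)-r/3$ for all $c\notin C_0$ and all $y$ near $x$. Hence $M(y)=\max_{c\in C_0}v_c(y)$, and the terms with $c\notin C_0$ vanish when $\lambda\ge M(y)$. When $\lambda<M(y)$, the sum over $C_0$ already exceeds $1$.
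\end{proof}

\begin{lem}\label{norm}
Let $0<\eta<1$, and let $\Phi:U\to\mathbb R$ be convex and continuous, with $\|x\|\le\Phi(x)\le\|x\|+\eta$. There is a norm $N$, with $\|\cdot\|\le N\le(1-\eta)^{-1}\|\cdot\|$, such that the following hold.
\begin{enumerate}
\item If $\Phi$ is $C^1$ smooth, then $N$ is Fr\'echet smooth. If $\Phi$ is locally a $C^\infty$ function of finitely many functionals, then $N$ is $C^\infty$ smooth and LFC.
\item If $\Phi$ is locally a maximum of finitely many affine functions with linear parts in a subspace $E\subseteq X^*$, then $N$ is polyhedral and LFC, and has a boundary in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Psi(x)=\frac12(\Phi(x)+\Phi(-x))$, and let $N$ be the Minkowski functional of $\{\Psi\le1\}$. This set is convex and symmetric, and lies between $(1-\eta)B_X$ and $B_X$. Let $N(x)=1$, that is, $\Psi(x)=1$.

In case (1), $\Psi'(x)x\ge\Psi(x)-\Psi(0)>0$, and we apply the implicit function theorem to $\Psi(y/\rho)=1$.

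In case (2), $\Psi=\max_{i\le n}(g_i+b_i)$ near $x$, where $g_i\in E$, $b_i\in\mathbb R$ and $g_i(x)+b_i=1$ for all $i$. By convexity, $g_i+b_i\le\Psi$ on $U$, so $b_i\le\eta$. The functionals $f_i=g_i/(1-b_i)$ satisfy $f_i\le N$ everywhere, and $N=\max_if_i$ near $x$. Polyhedrality follows from the compactness of finite-dimensional spheres.
\end{proof}

\section{Main Result}

\begin{thm}\label{main}
Let $T:X\to c_0(\Gamma)$ be a bounded linear operator, and let a norm $\sigma$-compact set $B_F\subseteq B_{X^*}$ be given for each $F$. Suppose that, for every $x\in S_X$, there exist $F\subseteq\supp x$ and $f\in B_F$ with $f(x)=1$. Then the norm of $X$ can be approximated by $C^\infty$ smooth LFC norms, and by polyhedral LFC norms. The latter can be chosen to have a boundary in any prescribed norm dense subspace $E\subseteq X^*$.
\end{thm}

The case $\Gamma=\varnothing$ is that of a norm $\sigma$-compact boundary \cite{hajek}. The case in which only singletons $F$ are needed contains that of linear Talagrand operators \cite{haydon96}. The work is done by the next proposition, which we state for arbitrary functions because it will be used again in Section 3.

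\begin{prop}\label{sel}
Let $T:X\to c_0(\Gamma)$ be bounded and linear, let $p:U\to\mathbb R$, and let $\eta>0$. For each $F$, let $\mathcal P_F$ be a countable family of functions $q:U\to\mathbb R$ with $q\le p$. Suppose that, for every $x\in U$, there exist $F\subseteq\supp x$ and $q\in\mathcal P_F$ with $q(x)=p(x)$.

Then there are functions $q_c\in\bigcup_F\mathcal P_F$, affine $\eta/4$-Lipschitz functions $\ell_c$, and numbers $0<\tau_c\le\eta/64$, indexed by a set $C$, with the following property. Whenever functions $v_c:U\to\mathbb R$ satisfy $|v_c-q_c-\ell_c|\le\tau_c$ for all $c$, we have
\begin{equation}\label{est}
p\le\sup_cv_c\le\sup_c(v_c+\tau_c)\le p+\eta,
\end{equation}
and \eqref{star} holds at every point of $U$.
\end{prop}

\begin{proof}
Assume that $\|T\|\le1$, and put $\delta=\eta/2$. Let $\Lambda$ be the disjoint union of $\Gamma$ and $\mathbb N=\{1,2,\dots\}$, and define affine functions
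$$a_\gamma(x)=(Tx)(\gamma)\quad(\gamma\in\Gamma),\qquad a_j(x)=2^{-j}\quad(j\in\mathbb N).$$
These are $1$-Lipschitz and bounded by $2$ on $U$. List each non-empty $\mathcal P_F$ as $(q_{F,j})_{j\in\mathbb N}$, with repetitions if necessary.

An element $c\in C$ \emph{of length $m\ge1$} consists of
\begin{itemize}
\item distinct points $\lambda_1,\dots,\lambda_m\in\Lambda$ and signs $\sigma_1,\dots,\sigma_m\in\{-1,1\}$;
\item a function $q_c=q_{F,j}$, where $F\subseteq\{\lambda_1,\dots,\lambda_m\}\cap\Gamma$ and $j\le m$.
\end{itemize}
Only finitely many elements of $C$ share the same points $\lambda_1,\dots,\lambda_m$. Set
$$\ell_c=\delta\Big(\sum_{i<m}4^{-i}\sigma_ia_{\lambda_i}+2\cdot4^{-m}\sigma_ma_{\lambda_m}\Big),\qquad \tau_c=\tfrac14\delta\,8^{-m}.$$
The weights $4^{-1},\dots,4^{-(m-1)},2\cdot4^{-m}$ decrease, and their sum is at most $\frac12$. So $\ell_c$ is $\eta/4$-Lipschitz and $|\ell_c|\le\delta$ on $U$. If the $v_c$ are as in the statement, then $v_c+\tau_c\le p+\delta+2\tau_c\le p+\eta$.

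Fix $x\in U$. The family $(a_\lambda(x))_{\lambda\in\Lambda}$ belongs to $c_0(\Lambda)$ and has infinite support. List this support as $\mu_1,\mu_2,\dots$, so that the numbers $t_i=|a_{\mu_i}(x)|$ are non-increasing. Because of the constant functions $a_j$, we have $2^{-i}\le t_i\le2$. Put
$$b=p(x)+\delta\sum_{i=1}^\infty4^{-i}t_i.$$

\medskip\noindent
{\bf Claim 1.} There is $c_1\in C$ such that $v_{c_1}(x)\ge b+\tau_{c_1}$.

Take $F\subseteq\supp x$ and $j$ with $q_{F,j}(x)=p(x)$. Choose $m\ge j$ so large that $F\subseteq\{\mu_1,\dots,\mu_m\}$. Let $c_1$ consist of $\mu_1,\dots,\mu_m$, the signs of the numbers $a_{\mu_i}(x)$, and $q_{F,j}$. Then
$$q_{c_1}(x)+\ell_{c_1}(x)-b=\delta\Big(2\cdot4^{-m}t_m-\sum_{i\ge m}4^{-i}t_i\Big)\ge\tfrac23\delta\,4^{-m}t_m\ge\tfrac83\tau_{c_1}.$$
This proves the claim, and with it the remaining inequality in \eqref{est}.

\medskip\noindent
{\bf Claim 2.} If $c$ has length $m$, then $v_c(x)+\tau_c\le b+3\delta\,4^{-m}$.

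Let $t_1'\ge\dots\ge t_m'$ be the numbers $|a_{\lambda_i}(x)|$, $i\le m$, in decreasing order, so that $t_i'\le t_i$. Since the weights decrease,
\begin{equation}\label{rearr}
\begin{split}
q_c(x)+\ell_c(x)&\le p(x)+\delta\Big(\sum_{i<m}4^{-i}t_i+2\cdot4^{-m}t_m'\Big)\\
&\le b+\delta\,4^{-m}(2t_m'-t_m).
\end{split}
\end{equation}
Now use $2t_m'-t_m\le t_m\le2$ and $2\tau_c\le\delta\,4^{-m}$.

\medskip\noindent
{\bf Claim 3.} For each $m$, all but finitely many $c$ of length $m$ satisfy $v_c(x)+\tau_c\le b$.

Only finitely many $\lambda\in\Lambda$ have $|a_\lambda(x)|\ge2^{-m-2}$. So $t_m'<2^{-m-2}$ for all but finitely many $c$ of length $m$. For such $c$ we have $2t_m'-t_m\le-2^{-m-1}$, and \eqref{rearr} gives
$$q_c(x)+\ell_c(x)\le b-\tfrac12\delta\,8^{-m}=b-2\tau_c.$$

\medskip
Finally, choose $m_1$ with $3\delta\,4^{-m_1}\le\frac12\tau_{c_1}$. Apply Claim 2 to lengths at least $m_1$, and Claim 3 to the finitely many smaller lengths. For all but finitely many $c$, we obtain
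$$v_c(x)+\tau_c\le b+\tfrac12\tau_{c_1}\le v_{c_1}(x)-\tfrac12\tau_{c_1},$$
which yields \eqref{star}.
\end{proof}

For a non-empty $w^*$-compact set $K\subseteq X^*$, write $h_K(x)=\max_{f\in K}f(x)$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $0\in B_F$ for all $F$. Write $B_F$ as a countable union of non-empty norm compact sets $K$, and let $\mathcal P_F$ consist of the corresponding functions $h_K$. By homogeneity, Proposition \ref{sel} applies to $p=\|\cdot\|$ and any $\eta\in(0,1)$.

Fix $c\in C$, with $q_c=h_K$. Take a fine finite net in $K$, add $\ell_c$ to each of its members, and perturb the linear parts slightly so that they lie in $E$. This gives finitely many affine $2$-Lipschitz functions $u_{c,1},\dots,u_{c,n(c)}$, with linear parts in $E$, whose maximum $w_c$ satisfies
$$|w_c-q_c-\ell_c|\le\tfrac12\tau_c\quad\text{on }U.$$

Put $\Phi=\sup_cw_c$. By Proposition \ref{sel} and Lemma \ref{soft}, $\Phi$ satisfies the hypotheses of Lemma \ref{norm}(2). This gives the polyhedral norms.

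Next, let $v_c=s_c(u_{c,1},\dots,u_{c,n(c)})$, where $s_c$ is the function of Lemma \ref{soft} with $n(c)$ parameters, all equal to $\frac12\tau_c$. Then $v_c$ is convex and $2$-Lipschitz, it is a $C^\infty$ function of finitely many functionals, and $0\le v_c-w_c\le\frac12\tau_c$. Put $\Phi=s((v_c)_{c\in C})$, with parameters $(\tau_c)$. By Proposition \ref{sel} and Lemma \ref{soft}, $\Phi$ is convex, $\|\cdot\|\le\Phi\le\|\cdot\|+\eta$, and $\Phi$ is locally a $C^\infty$ function of finitely many $v_c$. Lemma \ref{norm}(1) gives the smooth norms.
\end{proof}

\section{Applications}

We shall use two results of Fonf \cite{fonf00}; see also \cite{vesely}. Polyhedral spaces are Asplund. Moreover, if $Z$ is polyhedral and $x\in S_Z$, there is $g\in S_{Z^*}$ such that $g(x)=1$ and the norm coincides with $g$ on a non-empty open subset of $Z$.

\begin{cor}\label{polylfc}
Suppose that $T$ controls $X$, and that the norm of $X$ is polyhedral or LFC. Then the conclusions of Theorem \ref{main} hold.
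\end{cor}

\begin{proof}
Suppose first that the norm is polyhedral. For each $z\in X$, choose $J(z)\in B_{X^*}$ with $J(z)(z)=\|z\|$, and put $B_F=J(D_F)$. Given $x\in S_X$, let $Z$ be the closure of $\bigcup_{F\subseteq\supp x}D_F$. This is a polyhedral space containing $x$, so we may take $g\in S_{Z^*}$ as above. The open subset of $Z$ on which the norm equals $g$ contains some $z\in D_F$, with $F\subseteq\supp x$. The restriction of $J(z)$ to $Z$ is a subgradient of the norm at $z$, so it equals $g$. Hence $J(z)(x)=1$.

Suppose now that the norm is LFC. For $z\ne0$, let $r(z)$ be the supremum of those $r\le1$ for which the norm is a function of finitely many functionals on the open ball $B(z,r)$. Choose finitely many functionals that serve on $B(z,r(z)/2)$, and let $M_z$ be their span. Put
$$B_F=\bigcup_{z\in D_F\setminus\{0\}}M_z\cap B_{X^*}.$$
Given $x\in S_X$, take $F\subseteq\supp x$ and $z\in D_F$ with $\|x-z\|<r(x)/3$. Then $r(z)>2r(x)/3$, so $x\in B(z,r(z)/2)$. Let $f\in B_{X^*}$ satisfy $f(x)=1$. If $M_z$ annihilates $h\in X$, then $\|x+th\|=1$ for all small $|t|$, and so $f(h)=0$. Therefore $f\in M_z$.

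In both cases Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Example \ref{ex}, some operator controls $X$, and this does not depend on the choice of equivalent norm. Corollary \ref{polylfc} shows that each of (1) and (2) implies (3) and (4). Plainly (3) implies (1), and (4) implies (2).

Theorem \ref{bib} shows that (5) implies (1). Conversely, let $X$ be WCG and polyhedral. Being WCG and Asplund, $X$ has a shrinking M-basis \cite[Chapter 6]{hmvz}. The span $E$ of its coordinate functionals is norm dense in $X^*$, and it is $\sigma$-$w^*$-LRC and $\sigma$-$w^*$-compact \cite[Section 2]{smith}. Corollary \ref{polylfc} provides an equivalent norm with a boundary in $E$.
\end{proof}

The next lemma is a version of the selection argument of Jayne and Rogers \cite{jr}.

\begin{lem}\label{frag}
Suppose that $T$ controls $X$, and let $K\subseteq X^*$ be non-empty and $w^*$-compact. Let certain subsets of $K$ be called \emph{small}, and suppose that every non-empty $w^*$-closed subset of $K$ has a non-empty, small, relatively $w^*$-open subset. Then there are countable families $\mathcal K_F$ of non-empty small sets with the following property. For each $x\in X$, there exist $F\subseteq\supp x$, $A\in\mathcal K_F$ and $f\in A$ such that $f(x)=h_K(x)$.
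\end{lem}

\begin{proof}
Put $K_0=K$. Obtain $K_{\alpha+1}$ from $K_\alpha$ by removing all its small relatively $w^*$-open subsets, and take intersections at limit ordinals. These sets are eventually empty. So, for each non-empty $w^*$-compact $L\subseteq K$, there is a largest ordinal $\alpha(L)$ with $L\cap K_{\alpha(L)}\neq\varnothing$. By compactness, we can choose a finite family $\mathcal A(L)$ of non-empty small sets that covers $L\cap K_{\alpha(L)}$. Define
$$L(z,r)=\{f\in K:f(z)\ge h_K(z)-r\},$$
and let $\mathcal K_F$ be the union of the families $\mathcal A(L(z,r))$, over $z\in D_F$ and rational $r>0$.

Given $x$, put $L=L(x,0)$ and $\alpha=\alpha(L)$. By compactness, there is a rational $r>0$ with $L(x,2r)\cap K_{\alpha+1}=\varnothing$. Choose $F\subseteq\supp x$ and $z\in D_F$ with $|f(x-z)|\le r/2$ for all $f\in K$. Then
$$L\subseteq L(z,r)\subseteq L(x,2r),$$
so $\alpha(L(z,r))=\alpha$. Hence $\mathcal A(L(z,r))$ covers the non-empty set $L\cap K_\alpha$.
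\end{proof}

\begin{cor}\label{scat}
Let $X$ be a closed subspace of $C(K)$, where $K$ is compact and scattered, and suppose that some operator controls $X$. Then the supremum norm of $X$ can be approximated by $C^\infty$ smooth LFC norms and by polyhedral LFC norms.
\end{cor}

\begin{proof}
The set $\{\pm\delta_t|_X:t\in K\}$ is a $w^*$-compact boundary. It is scattered, being a continuous image of a scattered compact space. Apply Lemma \ref{frag} to it, with singletons as the small sets. Then apply Theorem \ref{main} with $B_F=\bigcup\mathcal K_F$.
\end{proof}

For instance, this covers $C(K)$ for every scattered Valdivia compact $K$. In a general Asplund space we only obtain pieces of small diameter in place of singletons, so we repeat the construction inside each piece.

\begin{prop}\label{frechet}
If $X$ is Asplund and some operator controls $X$, then $X$ has an equivalent Fr\'echet smooth norm.
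\end{prop}

\begin{proof}
Let $K\subseteq X^*$ be non-empty and $w^*$-compact, and let $\eta>0$. Call a set small if its norm diameter is at most $\eta$. Since $X$ is Asplund, the hypothesis of Lemma \ref{frag} holds \cite[Section I.5]{dgz}. Taking $w^*$-closures does not increase diameters. So Proposition \ref{sel} applies to $p=h_K$, with $\mathcal P_F$ consisting of the support functions of the $w^*$-closures of the members of $\mathcal K_F$.

For every pair $(K,\eta)$, fix the resulting family $(K_c,\ell_c,\tau_c)_{c\in C}$, where $q_c=h_{K_c}$. Thus
$$K_c\subseteq K,\qquad\diam K_c\le\eta,\qquad\tau_c\le\eta/64.$$
Define functions on $U$, for all pairs at once, by
$$\Phi^0_{K,\eta}=h_K,\qquad\Phi^{n+1}_{K,\eta}=s\big((\Phi^n_{K_c,\tau_c}+\ell_c)_{c\in C}\big),$$
where $s$ has parameters $(\tau_c)$. By induction on $n$, each $\Phi=\Phi^n_{K,\eta}$ is convex and satisfies
\begin{equation}\label{ind}
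h_K\le\Phi\le h_K+\eta,\qquad\Phi(x)-\Phi(y)\le h_K(x-y)+\eta\|x-y\|.
\end{equation}
Indeed, the first part for the pairs $(K_c,\tau_c)$ allows us to use \eqref{est}, which together with \eqref{sb} gives the first part for $(K,\eta)$. The second part follows from \eqref{sb}, because $h_{K_c}\le h_K$ and $\tau_c+\eta/4\le\eta$.

Another induction, using \eqref{sb}, shows that $|\Phi^{n+1}_{K,\eta}-\Phi^n_{K,\eta}|\le64^{-n}\eta$. So the functions converge uniformly to convex functions $\Phi_{K,\eta}$, which satisfy \eqref{ind} and
\begin{equation}\label{rec}
\Phi_{K,\eta}=s\big((\Phi_{K_c,\tau_c}+\ell_c)_{c\in C}\big).
\end{equation}

A continuous convex function $\Phi$ is Fr\'echet differentiable at $x$ if and only if the non-negative number
$$\rho(\Phi,x)=\limsup_{h\to0}\frac{\Phi(x+h)+\Phi(x-h)-2\Phi(x)}{\|h\|}$$
is zero. By \eqref{ind},
\begin{equation}\label{apriori}
\rho(\Phi_{K,\eta},x)\le\diam K+2\eta.
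\end{equation}
Apply Proposition \ref{sel} and Lemma \ref{soft} to \eqref{rec}. Near any $x\in U$, we get $\Phi_{K,\eta}=G(v_1,\dots,v_n)$, where each $v_i$ has the form $\Phi_{K_c,\tau_c}+\ell_c$. Here $G$ is $C^\infty$ smooth, and its partial derivatives $\beta_i$ at $(v_1(x),\dots,v_n(x))$ are non-negative with sum $1$. Since the $v_i$ are Lipschitz,
$$\Phi_{K,\eta}(x\pm h)-\Phi_{K,\eta}(x)=\sum_{i=1}^n\beta_i\big(v_i(x\pm h)-v_i(x)\big)+O(\|h\|^2).$$
The affine terms $\ell_c$ cancel when the two identities are added, so
\begin{equation}\label{defect}
\rho(\Phi_{K,\eta},x)\le\sup_{c\in C}\rho(\Phi_{K_c,\tau_c},x).
\end{equation}

Let $R(\eta)$ be the supremum of $\rho(\Phi_{K,\eta'},x)$ over all $K$, all $\eta'\le\eta$ and all $x\in U$. Combining \eqref{defect} with \eqref{apriori} for the pairs $(K_c,\tau_c)$ gives $R(\eta)\le2\eta$. On its own, \eqref{defect} gives $R(\eta)\le R(\eta/64)$. Hence $R=0$. Thus every $\Phi_{K,\eta}$ is Fr\'echet differentiable on $U$ and, being convex, is $C^1$ smooth. Apply Lemma \ref{norm}(1) to $\Phi_{B_{X^*},1/2}$.
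\end{proof}

It remains to cover an Asplund space by one with a strong M-basis. We use a transfinite form of the familiar norm given by the supremum of partial sums.

\begin{proof}[Proof of Theorem \ref{B}]
Quotients of Fr\'echet smooth spaces are Asplund, as noted in Section 1. Conversely, let $Z\ne\{0\}$ be Asplund, and list its unit sphere as $(z_\beta)_{\beta<\kappa}$, where $\kappa$ is an ordinal. In the space $W=C([0,\kappa],Z)$, with the supremum norm, define
$$e_\beta=z_\beta\mathbf 1_{(\beta,\kappa]},\qquad Y=\overline{\operatorname{span}}\{e_\beta:\beta<\kappa\}.$$
The operator $Q:Y\to Z$, $Qy=y(\kappa)$, has norm at most $1$ and sends the unit vector $e_\beta$ to $z_\beta$. So $Q(B_Y)=B_Z$, and $Z$ is a quotient of $Y$.

The space $Y$ is Asplund. Indeed, a separable subspace of $W$ embeds in $C(L,Z_0)$, where $Z_0\subseteq Z$ is separable and $L$ is a metrizable continuous image of $[0,\kappa]$. Such an $L$ is scattered, hence countable. The dual of $C(L,Z_0)$ is then $\ell_1(L,Z_0^*)$, which is separable.

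Next we check that $Y$ has a strong M-basis. The formula
$$y(\beta+1)-y(\beta)=e_\beta^*(y)z_\beta$$
defines bounded functionals $e_\beta^*$ on $Y$, biorthogonal to the $e_\beta$. Given $y\in Y$ and $\alpha\le\kappa$, put $y_\alpha(\xi)=y(\min\{\xi,\alpha\})$. Then
$$y_0=0,\qquad y_\kappa=y,\qquad y_{\beta+1}-y_\beta=e_\beta^*(y)e_\beta.$$
The map $\alpha\mapsto y_\alpha$ is norm continuous, because $y$ is continuous. By transfinite induction, every $y_\alpha$, and in particular $y$, lies in the closed span of $\{e_\beta:e_\beta^*(y)\neq0\}$.

By Example \ref{ex} and Proposition \ref{frechet}, $Y$ has an equivalent Fr\'echet smooth norm. If $Z\subseteq C(K)$, with $K$ compact and scattered, then $Y$ is a subspace of $C([0,\kappa]\times K)$. This product is scattered, so Corollary \ref{scat} applies.
\end{proof}

\begin{example}
Let $K$ be a scattered compact space such that $C(K)$ has no equivalent G\^ateaux smooth norm \cite{haydon90}. By Theorem \ref{B}, $C(K)$ is a quotient of a space $Y$ with a $C^\infty$ smooth LFC norm. This norm cannot be obtained from Theorem \ref{bib}. Indeed, the hypothesis of that theorem forces an equivalent norm whose dual norm is locally uniformly rotund \cite[Section 3]{smith}. That property passes to quotients and implies Fr\'echet smoothness.
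\end{example}

\begin{remark}
Theorem \ref{A} concerns spaces with a controlling operator, and we make no claim about other spaces. In particular, it does not reach every space with a locally uniformly rotund dual norm, the class suggested in \cite{smith}, since the Ciesielski--Pol space admits no bounded linear injection into any $c_0(\Gamma)$ \cite{dgz}. We also do not know whether the space $Y$ in Theorem \ref{B} can be taken to be $C^\infty$ smooth for every Asplund space $Z$.
\end{remark}

\end{document}
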